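# Order statistics of edge eigenvectors by Stein's method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao, Bucht and Schnelli proved that all order statistics of the entries of edge eigenvectors of a generalized Wigner matrix are universal, in any orthonormal basis. We give a short proof with explicit exponents. One cumulant expansion of the equation $Hu=\lambda u$ yields Stein's identity for the eigenvectors. The required level repulsion is proved by resampling one matrix entry. The only inputs from random matrix theory are the isotropic local law and eigenvalue rigidity.

## 1. Results

Let $H=(h_{ij})$ be a real symmetric $N\times N$ *generalized Wigner matrix*. This means that the entries with $i\le j$ are independent and centered, and that, with $V_{ij}=\mathbb E h_{ij}^2$,
$$
\sum_i V_{ij}=1,\qquad 0<c_0\le NV_{ij}\le C_0,\qquad \mathbb E|\sqrt N h_{ij}|^p\le C_p\quad(p\ge3).\tag{1}
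$$
Let $\lambda_1\le\dots\le\lambda_N$ be its eigenvalues and $u_1,\dots,u_N$ corresponding orthonormal eigenvectors. Put $x_\alpha=\sqrt N u_\alpha$ and, for an integer $A\ge 1$, put $x=(x_1,\dots,x_A)$. Let $g$ be a standard Gaussian vector in $(\mathbb R^N)^A$.

Fix any deterministic orthonormal basis $q_1,\dots,q_N$. Write $x_{k\alpha}=\langle q_k,x_\alpha\rangle$ and $|x|_\infty=\max_{k\le N,\alpha\le A}|x_{k\alpha}|$. Coordinates in the standard basis $(e_i)$ are written $x_\alpha(i)$. For a smooth function $f$, let
$$
|\nabla^r f|_1=\sum_{a_1,\dots,a_r}|\partial_{a_1}\cdots\partial_{a_r}f|,\qquad |\nabla^0f|_1=|f|.
$$
For functions of $x$, this is computed in the coordinates $x_{k\alpha}$.

Given $J\subset\{1,\dots,A\}\times\{1,\dots,N\}^2$ and $1\le k_1<\dots<k_K\le|J|$, define $Z(x)\in\mathbb R^K$ as follows. Its $l$-th entry is the $k_l$-th largest of the numbers $x_{i\alpha}x_{j\alpha}$, $(\alpha,i,j)\in J$.

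**Theorem 1.** *Fix $c,\omega>0$. Let $A\le N^{1/10-c}$ and $L\ge1$. Let $F:\mathbb R^K\to\mathbb R$ be smooth, with $|\nabla^rF|_1\le B_rL^r$ everywhere for $0\le r\le5$. Then*
$$
\big|\mathbb E F(Z(x))-\mathbb E F(Z(g))\big|\le N^{\omega}L\,(A^{10}/N)^{1/90}\tag{2}
$$
*for $N\ge N_0$, where $N_0$ depends only on $c,\omega,B_0,\dots,B_5$ and the constants in (1).*

*In particular, fix $0<\epsilon<1/69$, and take $A=\lfloor N^{\epsilon/10}\rfloor$ and $L=N^{\epsilon/4}$. Then, for large $N$,*
$$
\big|\mathbb E F(Z(x))-\mathbb E^{\mathrm{GOE}}F(Z(x))\big|\le N^{-\epsilon/2}.\tag{3}
$$

Statement (3) is the main theorem of Bao, Bucht and Schnelli [BBS, Theorem 1.9], with their unspecified threshold $\delta$ replaced by $1/69$. We deduce it from a Gaussian approximation for general test functions. Call $f:(\mathbb R^N)^A\to\mathbb R$ *even* if it is invariant under each sign change $x_\alpha\mapsto-x_\alpha$. Set
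$$
\|f\|_*=\max_{1\le r\le5}\ \sup_{\xi}\frac{|\nabla^rf(\xi)|_1}{(1+|\xi|_\infty)^5}.
$$

**Theorem 2.** *Fix $c,\omega>0$ and let $A\le N^{1/10-c}$. For large $N$, uniformly in the basis and in smooth even $f$ with $\|f\|_*<\infty$,*
$$
|\mathbb Ef(x)-\mathbb Ef(g)|\le N^\omega(A^{10}/N)^{1/18}\,\|f\|_*.
$$

### Previous work

Knowles and Yin [KY] and Bourgade and Yau [BY] proved universality results for finitely many eigenvector entries. Benigni and Lopatto [BL1] found the sharp upper bound for the largest entry.

Two recent works prove the Gumbel law for the largest entry in the bulk as well as at the edge. Osman [O] treats Wigner matrices at fixed energy. Benigni and Lopatto [BL2] treat any eigenvector of a generalized Wigner matrix with subexponential entries, and also obtain the extremal point process. Both combine an analysis of Gaussian-divisible matrices with a comparison argument. Our method does not reach the bulk.

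To my knowledge, the only previous proof of (3) is that of [BBS]. It replaces eigenvectors by resolvent integrals, using a lemma of [KY] that rests on level repulsion. It then interpolates three times between matrix ensembles. Removing the variance profile requires classes of resolvent expressions, each expanded recursively $O(\log N)$ times.

### What is new

We work with the eigenvectors themselves. There is one cumulant expansion, with three terms, and there is no interpolation between ensembles, Dyson Brownian motion or recursive expansion. The variance profile is removed by using the resulting identity a second time (Lemma 8). Level repulsion is proved directly (Proposition 4).

This also makes the exponents explicit, a point left open in [BBS, Remark 1.6]. For example, for fixed $A$, the choice $L=\sqrt k$ in (2) resolves the $k$-th order statistic on the scale $k^{-1/2}$ whenever $k\le N^{1/45-c}$.

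The mechanism is that near $-2$ the resolvent is close to the identity when tested against deterministic vectors. So a low-rank perturbation $sM$ of $H$ changes $x_\alpha$ by about $-sMx_\alpha$. Integrating by parts in $\mathbb E\sum_\alpha\langle Hx_\alpha,\nabla_{x_\alpha} f\rangle$ should then give
$$
-2\,\mathbb E\,x\cdot\nabla f\approx-\mathbb E\,x\cdot\nabla f-\mathbb E\operatorname{Tr}\nabla^2f,
$$
which is Stein's characterization of the Gaussian law. Sections 3–7 make this rigorous.

**Borrowed ideas.** He, Huang and Wang [HHW] computed edge eigenvector distributions without comparison to the GOE, using resolvent integrals, for finitely many observables and a flat variance profile. The generator form of Stein's method is due to Barbour [B] and Götze [G]. The use of $\ell^1$ derivative bounds and a soft maximum follows [CCK]. The cumulant expansion is that of [KKP], and our cutoff uses a quantity from Tao and Vu [TV]. The smoothed order statistic in Lemma 7 is the one used in [BBS], and we reprove its properties.

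## 2. Notation and inputs

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-D})$ for every $D$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le N^\omega Y$ w.o.p. for every $\omega>0$.

All such bounds are uniform in indices and deterministic vectors, so they hold simultaneously for polynomially many of them. If $X\prec Y$, where $Y\ge N^{-C}$ is deterministic and $\mathbb E|X|^2\le N^C$, then $\mathbb E|X|\prec Y$.

Throughout, $A\le N^{1/10-c}$. Set
$$
\gamma=(A^{10}/N)^{1/18},\qquad\rho=(A/N)^{1/3},\qquad\Psi=\gamma^5/A,\qquad\eta=1/(N\Psi).
$$
These parameters satisfy
$$
A\Psi=\gamma^5,\qquad A^2\rho/\Psi=\gamma,\qquad N^{-1/3}\le\rho\le\Psi\le N^{-c},\qquad N^{-1+c}\le\eta\le N^{-2/3}.\tag{4}
$$

Let $G(z)=(H-z)^{-1}$ and $G_{pq}=\langle p,Gq\rangle$. Let $m(z)$ be the Stieltjes transform of the semicircle law. It satisfies $|m|\le1$ and $(m-1)^2=-(z+2)m$, so $|m-1|\le|z+2|^{1/2}$. We use two published results, both valid under (1).

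* **Isotropic local law** [BEKYY, Theorem 2.12]. Fix $\omega>0$. Uniformly in deterministic unit vectors $p,q$, in $|\operatorname{Re}z|\le\omega^{-1}$ and in $N^{-1+\omega}\le\operatorname{Im}z\le\omega^{-1}$,
$$
G_{pq}(z)-m(z)\langle p,q\rangle\prec\sqrt{\frac{\operatorname{Im}m(z)}{N\operatorname{Im}z}}+\frac1{N\operatorname{Im}z}.
$$
* **Rigidity** ([EYY]; under (1), [EKYY, Theorem 7.6]). The distance from $\lambda_\beta$ to the $\beta/N$ quantile of the semicircle law is $O_\prec(N^{-2/3})$. In particular, $\|H\|\le3$ w.o.p. and $\lambda_\beta+2\prec(\beta/N)^{2/3}$.

Let $E^{ij}=e_ie_j^T+e_je_i^T$ for $i\ne j$, and $E^{ii}=e_ie_i^T$.

**Lemma 3.** *Let $p,q$ be deterministic unit vectors. The following bounds hold for $H+tE^{ij}$ in place of $H$, simultaneously in real $|t|\le N^{-1/3}$ and in $z$.*

(a) $\langle p,x_\beta\rangle\prec1$ *for all $\beta\le N$.*

(b) $\lambda_\beta+2\prec\rho^2$ *for $\beta\le A+1$.*

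(c) $G_{pq}(z)-\langle p,q\rangle\prec|z+2|^{1/2}+(N\operatorname{Im}z)^{-1}$ *in the domain of the local law.*

(d) *Let $N^{-1+c}\le d\le N^{-2/3}$. If $|z+2|\le1$ and $z$ is at distance at least $d$ from the spectrum, then $G_{pq}(z)-\langle p,q\rangle\prec|z+2|^{1/2}+(Nd)^{-1}$.*

*Proof.* By Lipschitz continuity and a net, the local law holds simultaneously in $z$. For $t=0$ it gives (c), and $|G_{pq}|\le2$ w.o.p. The resolvent series in $t$ then shows that the perturbation changes $G_{pq}$ by $O(|t|)$. The right side of (c) is at least $N^{-1/3}$, so (c) holds for all $t$.

For (a), use $\langle p,u_\beta\rangle^2\le b\operatorname{Im}G_{pp}(\lambda_\beta+\mathrm ib)$ with $b=N^{-1+\omega}$ and $\omega$ arbitrarily small. As $t$ varies, the eigenvalues therefore move with speed $|\langle u_\beta,E^{ij}u_\beta\rangle|\prec N^{-1}$. So rigidity gives (b).

For (d), assume by symmetry that $\operatorname{Im}z\ge0$, and put $z'=z+\mathrm id$. Since $|\lambda_\beta-z'|\le2|\lambda_\beta-z|$, part (a) gives
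$$
G_{pq}(z)-G_{pq}(z')\prec\frac1N\sum_\beta\frac d{|\lambda_\beta-z'|^2}\le\frac1N\operatorname{Im}\operatorname{Tr}G(z').
$$
Now apply (c) at $z'$, both to $G_{pq}$ and to the trace, and use $d^{1/2}\le(Nd)^{-1}$. ∎

## 3. Small gaps are rare

Resampling an entry does not change the mean of any spectral statistic. We choose a statistic whose mean would increase if small gaps were common.

**Proposition 4.** *For $\alpha\le A$, the gap $\Delta_\alpha=\lambda_{\alpha+1}-\lambda_\alpha$ satisfies*
$$
\mathbb E\frac1{1+N\Delta_\alpha}\prec A\rho.
$$

*Proof.* Fix a small $\omega>0$, and put $\ell=N^\omega\rho^2$ and $z=-2-\ell$. W.o.p., $|\lambda_\beta+2|\le\ell/2$ for all $\beta\le A+1$. On that event set $w_\beta=\ell/(\lambda_\beta-z)\in[2/3,2]$, and off it set $w_\beta=0$. Define
$$
T(H)=\ell\sum_{\beta\le\alpha}w_\beta.
$$
W.o.p., this is the sum of the $\alpha$ largest eigenvalues of the positive matrix $\ell^2G$, where $G=G(z)$.

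Fix $i\le j$. Let $h'_{ij}$ be an independent copy of $h_{ij}$, and put $s=h'_{ij}-h_{ij}$, $E=E^{ij}$ and $H'=H+sE$. Then $H'$ has the same law as $H$. Its resolvent at $z$ satisfies
$$
G'-G=-sGEG+s^2GEG'EG.
$$
Write $B=\ell^2(G'-G)$ in the eigenbasis of $H$. We have $s\prec N^{-1/2}$, and $Eu_\beta$ has at most two nonzero entries, each $O_\prec(N^{-1/2})$. Lemma 3(d) for $G'$, with $d=N^{-2/3}$, therefore gives
$$
B_{\beta\nu}=w_\beta w_\nu\big(-s\langle u_\beta,Eu_\nu\rangle+s^2\langle Eu_\beta,Eu_\nu\rangle\big)+O_\prec(\sqrt\ell\,N^{-2})\tag{5}
$$
for $\beta,\nu\le\alpha+1$. In particular, $B_{\beta\nu}\prec N^{-3/2}$.

By Ky Fan's variational principle, the sum of the $\alpha$ largest eigenvalues is at least the trace on any $\alpha$-dimensional subspace. Take the span of $u_1,\dots,u_{\alpha-1}$ and the best unit vector in $\operatorname{span}(u_\alpha,u_{\alpha+1})$. The top eigenvalue of $\begin{pmatrix}a&b\\b&a'\end{pmatrix}$ is at least $a+b^2/(|a-a'|+|b|)$, with $0/0=0$. Since $\ell(w_\alpha-w_{\alpha+1})\le4\Delta_\alpha$, we get w.o.p.
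$$
T(H')-T(H)\ge\sum_{\beta\le\alpha}B_{\beta\beta}+\frac{B_{\alpha,\alpha+1}^2}{4(\Delta_\alpha+N^{-1})}.
$$
By (5), $B_{\alpha,\alpha+1}^2\ge C^{-1}s^2\langle u_\alpha,Eu_{\alpha+1}\rangle^2-O_\prec(N^{-4})$.

Now take expectations and sum over $i\le j$. The left side has mean zero, while $\mathbb E[s\mid H]=-h_{ij}$ and $\mathbb E[s^2\mid H]=h_{ij}^2+V_{ij}\ge c_0/N$. Hence
$$
0\ge\sum_{\beta\le\alpha}\mathbb E\,w_\beta^2\Big(\lambda_\beta+\sum_{i,j}(h_{ij}^2+V_{ij})u_\beta(j)^2\Big)
+\frac1C\,\mathbb E\frac{\sum_{i\le j}\langle u_\alpha,E^{ij}u_{\alpha+1}\rangle^2}{1+N\Delta_\alpha}-O_\prec(A\sqrt\ell).
$$
By independence and (1), $\sum_ih_{ij}^2=1+O_\prec(N^{-1/2})$. So the large parenthesis equals $\lambda_\beta+2+O_\prec(N^{-1/2})=O_\prec(\sqrt\ell)$. By orthonormality, the numerator in the second term is at least
$$
\tfrac14\|u_\alpha u_{\alpha+1}^T+u_{\alpha+1}u_\alpha^T\|_{\mathrm{HS}}^2=\tfrac12.
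$$
Thus $\mathbb E(1+N\Delta_\alpha)^{-1}\prec A\sqrt\ell$. Since $\omega$ is arbitrary, the claim follows. ∎

We turn this into a smooth cutoff. Let
$$
Y_\alpha=\sum_{\beta\ne\alpha}\frac{\eta^2}{(\lambda_\beta-\lambda_\alpha)^2}\in[0,\infty],\qquad\chi=\prod_{\alpha\le A}\theta(Y_\alpha).
$$
Here $\theta$ is a fixed smooth function with values in $[0,1]$, equal to $1$ on $[0,1/8]$ and to $0$ on $[1/4,\infty]$. As a function of $H$, $Y_\alpha$ is smooth where $\lambda_\alpha$ is simple, and tends to infinity at collisions. So $\chi$ is smooth.

Suppose that $\Delta_\alpha\ge b:=N^\omega\eta$ for all $\alpha\le A$, with $\omega>0$ small. Then Lemma 3(b,c) and (4) give
$$
Y_\alpha\le\frac{2\eta^2}b\operatorname{Im}\operatorname{Tr}G(\lambda_\alpha+\mathrm ib)\prec\frac{\eta^2}b\,N\cdot N^{\omega/2}\Psi=N^{-\omega/2}.
$$
By Proposition 4, Markov's inequality and a union bound, the supposition fails with probability $O_\prec(A^2\rho(1+Nb))=O_\prec(N^\omega\gamma)$. Therefore
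$$
\mathbb P(\chi\ne1)\prec\gamma.\tag{6}
$$

## 4. Derivatives of an isolated eigenvector

Let $\partial_M$ denote the derivative with respect to the matrix in the direction $M$. Signs of eigenvectors are chosen continuously.

**Lemma 5.** *Let $M$ be a deterministic real symmetric matrix with rank at most $2$ and $\|M\|\le C$. Let $p$ be a deterministic unit vector, let $\alpha\le A$, and fix $r\ge1$. Wherever $Y_\alpha\le1/4$,*
$$
\partial_M^r\langle p,x_\alpha\rangle=(-1)^rr!\,\langle p,M^rx_\alpha\rangle+O_\prec(\Psi),\qquad\partial_M^rY_\alpha\prec\Psi.
$$
*Consequently $\partial_M^r\chi\prec A\Psi$. These bounds hold simultaneously at all the matrices $H+tE^{ij}$ of Lemma 3.*

*At every real symmetric matrix with $Y_\alpha\le1/4$, the two displayed derivatives are $O(N^{C_r})$.*

*Proof.* Rescale so that $\|M\|\le1$. Denote the base matrix by $H$, and drop the index $\alpha$. We extend $x$ and $Y$ holomorphically along $H+sM$ to the disc $|s|\le1/2$, and then use Cauchy's estimates.

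Let $\Gamma$ be the circle $|z-\lambda|=\eta$. Since $Y\le1/4$, all other eigenvalues are at distance at least $2\eta$ from $\lambda$, and
$$
\sum_\beta|\lambda_\beta-z|^{-2}\le(1+4Y)\eta^{-2}\le2\eta^{-2}\qquad(z\in\Gamma).
$$
Let $\Pi$ be the orthogonal projection onto the span of $p$ and the range of $M$. It is deterministic and has rank at most $3$. By Lemma 3(a,b,d), the following hold in norm, uniformly on $\Gamma$:
$$
\Pi x\prec1,\qquad\Pi G\Pi-\Pi\prec\Psi,\qquad\Pi G^2\Pi\prec(N\eta^2)^{-1}=\Psi/\eta.\tag{7}
$$
Since $M=\Pi M\Pi$, the series $R_s=(1+sGM)^{-1}=\sum_{n\ge0}(-sGM)^n$ converges w.o.p. for all complex $|s|\le1/2$, and
$$
\Pi R_s=\Pi R_s\Pi=\Pi(1+sM)^{-1}\Pi+O_\prec(\Psi).\tag{8}
$$
The resolvent of $H+sM$ is $G_s=R_sG$. Put $P_s=-\frac1{2\pi\mathrm i}\oint_\Gamma G_s\,dz$.

For small real $s$, $P_s$ projects onto the $\alpha$-th eigenvector of $H+sM$. The values of $x,\lambda,Y$ at that matrix are therefore
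$$
x(s)=\frac{P_sx}{\langle u,P_su\rangle^{1/2}},\quad
\lambda(s)=\lambda+s\frac{\langle u,MP_su\rangle}{\langle u,P_su\rangle},\quad
Y(s)=\frac{\eta^2}{2\pi\mathrm i}\oint_\Gamma\frac{\operatorname{Tr}G_s(z)}{(z-\lambda(s))^2}\,dz.\tag{9}
$$
We estimate these expressions on the whole disc.

Since $Gu=u/(\lambda-z)$, the vector $P_su$ is the average of $R_su$ over $\Gamma$. By (7) and (8), $\langle u,MR_su\rangle\prec N^{-1}$. Hence
$$
\langle u,R_su\rangle=1-\frac s{\lambda-z}\langle u,MR_su\rangle=1+O_\prec(\Psi).
$$
It follows that
$$
\langle p,x(s)\rangle=\langle p,(1+sM)^{-1}x\rangle+O_\prec(\Psi),\qquad\lambda(s)-\lambda\prec N^{-1}=\eta\Psi.
$$
In particular, w.o.p. all the expressions in (9) are holomorphic in the disc.

Next, $\operatorname{Tr}(G_s-G)=-s\operatorname{Tr}(MR_sG^2)\prec\Psi/\eta$, by (7) and (8). Replacing $G_s$ by $G$ in (9) and taking residues gives
$$
Y(s)=\sum_{\beta\ne\alpha}\frac{\eta^2}{(\lambda_\beta-\lambda(s))^2}+O_\prec(\Psi)=Y+O_\prec(\Psi).
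$$
Cauchy's estimates at $s=0$ now give both derivative formulas. The bound for $\chi$ follows from the product rule and $A\Psi\le1$.

For the deterministic bound, use (9) on the disc $|s|\le\eta/10$. There $\|G\|\le\eta^{-1}$ gives $\|R_s-1\|\le1/9$ and $|\lambda(s)-\lambda|\le\eta/8$. So $x(s)$ and $Y(s)$ are $O(N)$, and Cauchy's estimates apply again. ∎

## 5. Stein's identity

From now on, Greek indices range over $1,\dots,A$. Define
$$
D_i^{\alpha\beta}(x)=\sum_jV_{ij}x_\alpha(j)x_\beta(j),\qquad
\mathcal L_Df=\sum_{i,\alpha,\beta}D_i^{\alpha\beta}\frac{\partial^2f}{\partial x_\alpha(i)\,\partial x_\beta(i)}-x\cdot\nabla f.
$$
Let subscripts on $f$ denote derivatives in the coordinates $x_{k\alpha}$. Then
$$
\mathcal L_Df+x\cdot\nabla f=\sum_{k,l,\alpha,\beta}f_{k\alpha,l\beta}\sum_iq_k(i)q_l(i)D_i^{\alpha\beta}.\tag{10}
$$

**Proposition 6.** *Uniformly in smooth even $f$,*
$$
\mathbb E\,\chi\,\mathcal L_Df(x)\prec\gamma^5\|f\|_*.
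$$

*Proof.* Normalize $\|f\|_*=1$. By Lemma 3(a),
$$
|\nabla^rf(x)|_1\prec1\qquad(1\le r\le5).\tag{11}
$$
So when a sum is weighted by derivatives of $f$ at $x$, it suffices to bound the coefficient of each derivative uniformly. Put
$$
\Phi_{ij}=\sum_{k,\alpha}q_k(i)\,\chi\,x_\alpha(j)\,f_{k\alpha}(x).
$$
As $f$ is even, $\Phi_{ij}$ does not depend on the signs of the eigenvectors. It is thus a smooth function of $H$. By Lemma 5, its first four derivatives are bounded everywhere by $N^C$. The eigenvector equation and Lemma 3(b) give
$$
\sum_{i,j}h_{ij}\Phi_{ij}=\chi\sum_{k,\alpha}\lambda_\alpha x_{k\alpha}f_{k\alpha}=-2\chi\,x\cdot\nabla f+O_\prec(\Psi).\tag{12}
$$

Write $\partial_{ij}=\partial_{E^{ij}}$, and let $\kappa_{ij}^{(r)}=O(N^{-r/2})$ be the $r$-th cumulant of $h_{ij}$. The cumulant expansion reads
$$
\mathbb E\sum_{i,j}h_{ij}\Phi_{ij}=\mathbb E(T_1+T_2+T_3)+\mathcal R,\qquad T_r=\frac1{r!}\sum_{i,j}\kappa_{ij}^{(r+1)}\partial_{ij}^r\Phi_{ij},\tag{13}
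$$
where
$$
|\mathcal R|\le C\sum_{i,j}\mathbb E\Big[(|h_{ij}|+N^{-1/2})^5\sup_{|t|\le|h_{ij}|}\big|\partial_{ij}^4\Phi_{ij}(H+tE^{ij})\big|\Big].
$$
Indeed, the expansion is exact for cubic polynomials in $h_{ij}$, and Taylor's theorem at $h_{ij}=0$ bounds the rest.

*The remainder and $T_3$.* By Lemmas 3(a) and 5, the quantities $\chi$, $x_\alpha(j)$, $x_{l\beta}$ and their $\partial_{ij}$-derivatives are $O_\prec(1)$ on the support of $\chi$. These bounds and (11) also hold at $H+tE^{ij}$. Using only $|q_k(i)|\le1$, we get $\mathcal R\prec N^2N^{-5/2}=N^{-1/2}$. Using $\sum_i|q_k(i)|\le\sqrt N$, we get $T_3\prec N^{-2}N^{3/2}=N^{-1/2}$.

*The term $T_2$.* For $r\ge1$, the vector $(E^{ij})^rx_\beta$ is supported on $\{i,j\}$. Lemma 5 therefore gives
$$
\partial_{ij}^rx_{l\beta}\prec|q_l(i)|+|q_l(j)|+\Psi,\qquad\partial_{ij}^r\chi\prec A\Psi,\qquad\partial_{ij}^2x_\alpha(j)=2x_\alpha(j)+O_\prec(\Psi).
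$$
By Cauchy–Schwarz,
$$
N^{-3/2}\sum_{i,j}|q_k(i)|\le1,\qquad N^{-3/2}\sum_{i,j}|q_k(i)|\big(|q_l(i)|+|q_l(j)|\big)\le2N^{-1/2}.
$$
So the terms in which a derivative falls on $\chi$ or on $f_{k\alpha}$ contribute $O_\prec(A\Psi)$. This leaves
$$
T_2=\chi\sum_{k,\alpha}f_{k\alpha}\langle p_k,x_\alpha\rangle+O_\prec(A\Psi),\qquad p_k(j)=\sum_i\kappa_{ij}^{(3)}q_k(i).
$$
The vector $p_k$ is deterministic and has norm $O(N^{-1/2})$. Lemma 3(a) gives $T_2\prec A\Psi$.

*The main term $T_1$.* We absorb the sum over $i$ into the direction of differentiation. Set
$$
v^{kj}(i)=NV_{ij}q_k(i),\qquad M^{kj}=\sum_iv^{kj}(i)E^{ij}.
$$
Then
$$
T_1=\frac1N\sum_{k,\alpha,j}\partial_{M^{kj}}\big[\chi\,x_\alpha(j)\,f_{k\alpha}\big].
$$
Abbreviate $v=v^{kj}$ and $M=M^{kj}=ve_j^T+e_jv^T-v(j)e_je_j^T$. This matrix has rank at most $2$ and bounded norm, and $Me_j=v$. Lemma 5 gives $\partial_M\chi\prec A\Psi$ and
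$$
\partial_Mx_\alpha(j)=-\langle v,x_\alpha\rangle+O_\prec(\Psi),\qquad
\partial_Mx_{l\beta}=-\langle q_l,v\rangle x_\beta(j)+O_\prec(|q_l(j)|+\Psi).
$$
To average over $j$, use $N^{-1}\sum_j|q_l(j)|\le N^{-1/2}$ and the identities
$$
\frac1N\sum_jv^{kj}=q_k,\qquad\frac1N\sum_j\langle q_l,v^{kj}\rangle x_\alpha(j)x_\beta(j)=\sum_iq_k(i)q_l(i)D_i^{\alpha\beta}.
$$
By (10), the result is
$$
T_1=-\chi\,x\cdot\nabla f-\chi\,(\mathcal L_Df+x\cdot\nabla f)+O_\prec(A\Psi).
$$
Insert this in (13) and compare with (12). The terms $-2\chi\,x\cdot\nabla f$ cancel, leaving $\mathbb E\chi\mathcal L_Df\prec A\Psi=\gamma^5$. ∎

## 6. Smooth maxima and order statistics

The chain rule gives
$$
|\nabla^r(F\circ\phi)|_1\le\sum_\pi\big|(\nabla^{|\pi|}F)\circ\phi\big|_1\prod_{I\in\pi}\max_a|\nabla^{|I|}\phi_a|_1,\tag{14}
$$
where $\pi$ runs over the partitions of $\{1,\dots,r\}$. The dimensions do not enter this bound.

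**Lemma 7.** *Let $\tau>0$, and let $y_{(k)}$ be the $k$-th largest coordinate of $y\in\mathbb R^n$. There is a smooth function $t_k$ with*
$$
|t_k(y)-y_{(k)}|\le\tau\log(2n),\qquad|\nabla^rt_k|_1\le C_r\tau^{1-r}\quad(r\ge1),
$$
*where $C_1=1$ and $C_r$ depends only on $r$. The function $\tau\log\sum_ie^{y_i/\tau}$ satisfies the same derivative bounds.*

*Proof.* By scaling, take $\tau=1$. Define $t(y)$ by
$$
\sum_i\sigma(y_i-t)=a.
$$
For $t_k$, take $\sigma(s)=(1+e^{-s})^{-1}$ and $a=k-\frac12$. For the second function, take $\sigma=\exp$ and $a=1$. In both cases $\sigma'>0$, so $t$ is smooth, and $|\sigma^{(r)}|\le C'_r\sigma'$ for $r\ge1$. In the first case this follows from $\sigma'=\sigma(1-\sigma)$.

In the first case, the sum is at most $k-1+\frac n{2n}$ at $t=y_{(k)}+\log(2n)$. It is at least $k(1-\frac1{2n})$ at $t=y_{(k)}-\log(2n)$. So $t_k$ lies between these two values.

Put $z_i=y_i-t$. Then $\partial_it=\sigma'(z_i)/\sum_j\sigma'(z_j)$, so $|\nabla t|_1=1$ and $|\nabla z_i|_1\le2$. For $r\ge2$ we have $\nabla^rz_i=-\nabla^rt$. Differentiating the defining equation $r$ times gives
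$$
|\nabla^rt|_1\sum_i\sigma'(z_i)\le\sum_i\sum_{|\pi|\ge2}|\sigma^{(|\pi|)}(z_i)|\prod_{I\in\pi}|\nabla^{|I|}z_i|_1.
$$
By induction on $r$, the right side is at most $C_r\sum_i\sigma'(z_i)$. ∎

## 7. Proof of the theorems

Stein's identity determines its own coefficients $D_i^{\alpha\beta}$. Let $y=y(x)$ be the array with entries $y_i^{\alpha\beta}=D_i^{\alpha\beta}-\delta_{\alpha\beta}$, and let $|y|_\infty$ be the largest absolute value of an entry.

**Lemma 8.** $\mathbb E\,\chi\,|y|_\infty\prec\gamma$.

*Proof.* We apply Proposition 6, in the standard basis, to $f(x)=S(y(x))$, where
$$
S(y)=\gamma\log\sum_a\big(e^{y_a/\gamma}+e^{-y_a/\gamma}\big),\qquad a=(i,\alpha,\beta).
$$
This $f$ is even. Each $y_a$ is quadratic in $x$, with $|\nabla y_a|_1\le2|x|_\infty$ and $|\nabla^2y_a|_1\le2$. Lemma 7 and (14) give $\|f\|_*\le C\gamma^{-4}$. Hence $\mathbb E\chi\mathcal L_Df\prec\gamma$.

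Direct differentiation gives $\mathcal L_Dy=2(Vy-y)$, where $V$ acts on the index $i$. Moreover, $D_j^{\mu\nu}\prec1$ and $\sum_\mu|\partial y_a/\partial x_\mu(j)|\prec N^{-1}$ for each $j$. Since $|\nabla^2S|_1\le C/\gamma$, the chain rule gives
$$
\mathcal L_Df=-2\langle\nabla S,y-Vy\rangle+O_\prec\big((N\gamma)^{-1}\big).
$$

The eigenvectors are orthonormal, so $\sum_iy_i^{\alpha\beta}=0$. We may thus subtract $c_0/N$ from every entry of $V$ without changing $Vy$. This shows that $|Vy|_\infty\le(1-c_0)|y|_\infty$.

Since $S$ is convex, $\langle\nabla S,y\rangle\ge S(y)-S(0)\ge|y|_\infty-\gamma\log(2NA^2)$. Together with $|\nabla S|_1\le1$, this gives
$$
\langle\nabla S,y-Vy\rangle\ge c_0|y|_\infty-\gamma\log(2NA^2).
$$
Multiply by $\chi$, take expectations, and use $(N\gamma)^{-1}\le\gamma$. ∎

**Proof of Theorem 2.** Let $\mathcal Lf=\operatorname{Tr}\nabla^2f-x\cdot\nabla f$ be the Ornstein–Uhlenbeck generator. By (10) and $\sum_i|q_k(i)q_l(i)|\le1$,
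$$
|\mathcal L_Df-\mathcal Lf|\le|y|_\infty\,|\nabla^2f|_1.
$$
Also $\mathcal Lf(x)\prec\|f\|_*$. Write
$$
\mathcal Lf=\chi\mathcal L_Df+\chi(\mathcal L-\mathcal L_D)f+(1-\chi)\mathcal Lf.
$$
Proposition 6, Lemma 8 and (6) bound the expectations of the three terms. So, uniformly in even $f$,
$$
\mathbb E\,\mathcal Lf(x)\prec\gamma\|f\|_*.\tag{15}
$$

Put $f_t(\xi)=\mathbb Ef(e^{-t}\xi+\sqrt{1-e^{-2t}}\,g)$. These functions are even and satisfy $\partial_tf_t=\mathcal Lf_t$. Differentiating under the expectation gives
$$
\|f_t\|_*\le e^{-t}\,\mathbb E(1+|g|_\infty)^5\,\|f\|_*\le Ce^{-t}(\log N)^{5/2}\|f\|_*.
$$
Applying (15) to each $f_t$, we conclude that
$$
\mathbb Ef(g)-\mathbb Ef(x)=\int_0^\infty\mathbb E\,\mathcal Lf_t(x)\,dt\prec\gamma\|f\|_*.\qquad∎
$$

**Proof of Theorem 1.** Put $\tau=\gamma^{1/5}=(A^{10}/N)^{1/90}$. Since $F$ is bounded, we may assume $L\tau\le1$.

In $F(Z(\xi))$, replace each order statistic by the corresponding function $t_{k_l}$ of Lemma 7, evaluated at $(\xi_{i\alpha}\xi_{j\alpha})_{(\alpha,i,j)\in J}$. This gives a smooth even function $f$ with
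$$
\sup_\xi|f(\xi)-F(Z(\xi))|\le B_1L\tau\log(2N^3).
$$
By (14), for $1\le r\le5$,
$$
\big|\nabla^r\big(F\circ(t_{k_1},\dots,t_{k_K})\big)\big|_1\le C\sum_{n=1}^rL^n\tau^{n-r}\le CL\tau^{-4}.
$$
Composing with the quadratic monomials $\xi_{i\alpha}\xi_{j\alpha}$ and using (14) again gives $\|f\|_*\le CL\tau^{-4}$. By Theorem 2,
$$
\mathbb EF(Z(x))-\mathbb EF(Z(g))\prec L\tau+\gamma L\tau^{-4}=2L\tau.
$$
This proves (2).

The GOE, scaled to have variances $(1+\delta_{ij})/(N+1)$, satisfies (1), and scaling does not change eigenvectors. So (2) applies both to $H$ and to the GOE. For $A=\lfloor N^{\epsilon/10}\rfloor$ and $L=N^{\epsilon/4}$, the left side of (3) is therefore at most
$$
2N^{\omega+\epsilon/4-(1-\epsilon)/90}.
$$
If $\epsilon<1/69$, then $\epsilon/4-(1-\epsilon)/90<-\epsilon/2$. Taking $\omega$ small enough proves (3). ∎
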